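\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.85cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\LL}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega_M}
\newcommand{\dirac}{\boldsymbol\delta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Dispersive Effective Model for Bubbly Media:\\ General Distributions and the Sharp Error for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

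\begin{document}
\maketitle

\begin{abstract}
We study acoustic waves scattered by about $\delta^{-1}$ gas bubbles of size $\delta$ with a common Minnaert frequency. Mukherjee and Sini approximated these waves by a dispersive effective model. Their error is $O(\delta^{1/3})$ on bounded time intervals, for bubbles that are distributed cell by cell and interact weakly. We prove the following.
\begin{enumerate}
\item Neither the cells nor the weak interaction is needed. On bounded time intervals the error is at most of order $\delta^{2/3}$ plus the $H^{-2}$ distance between the bubble distribution and its limit. This gives $\delta^{1/3}$ for their distributions, and that rate is optimal.
\item The effective model is valid uniformly on the whole time axis, but in general with no algebraic rate. Let the cloud lie in a ball of radius $R$, and let the source and the receiver be at distances $r_0,r_1>R$ from its centre. For the same distributions, the worst error over all times is
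\[
\exp\Big(-\Big(\frac16\log\frac{r_0r_1}{R^2}+o(1)\Big)\frac{\log(1/\delta)}{\log\log(1/\delta)}\Big).
\]
It is attained by a cubic lattice of identical bubbles filling a ball.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Acoustic Waves in a Cloud of Bubbles}

We use units in which the density and the bulk modulus of the liquid equal $1$. The bubbles are $D_i=z_i+\delta B_i\subset\R^3$, $i=1,\dots,M$, and $D$ is their union. The bulk modulus and the density are
\[
(k,\rho)=(\overline k_i\delta^2,\overline\rho_i\delta^2)\ \text{ in }D_i,\qquad (k,\rho)=(1,1)\ \text{ in }\R^3\setminus D.
\]
A real signal $\lambda$, vanishing for $t<0$ and emitted at a point $x_0$ of the liquid, generates the pressure $u$ given by
\begin{equation}\label{true}
k^{-1}\partial_t^2u-\operatorname{div}(\rho^{-1}\nabla u)=4\pi\lambda(t)\dirac_{x_0}\ \text{ in }\R^3\times\R,\qquad u=0\ \text{ for }t<0 .
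\end{equation}
The transmission conditions on $\partial D$ are part of the weak formulation. The incident wave is $u^{\rm in}=\lambda(t-|x-x_0|)/|x-x_0|$. We consider the critical regime, in which $M\sim\delta^{-1}$ and the spacing is of order
\[
d:=\delta^{1/3}.
\]

Effective equations for bubbly liquids were derived formally by Caflisch, Miksis, Papanicolaou and Ting \cite{CMPT}. Rigorous time-harmonic results are in \cite{AZ,ACCS}. In the time domain, the closest work is that of Mukherjee and Sini \cite{MS}; see also \cite{MS2} for bubbles on a surface. They divide a domain $\Omega$ into cells of size $d$ and put $[K]+1$ bubbles in each cell, where $K$ is a $C^1$ function and $[\cdot]$ is the integer part. They assume that the interaction is weak: sums of the form $\sum_{j\ne i}\delta/|z_i-z_j|$ must stay below an explicit threshold. Under these conditions, \cite[Theorem 1.1]{MS} gives an error $O(\delta^{1/3})$ outside $\overline\Omega$ on a fixed time interval.

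Expansions on long time scales are known for one resonator \cite{LS,MP}. We know of no earlier justification of the effective model of a cloud that is uniform in time.

\subsection{The Effective Model and the Main Results}

We write $\B(x,r)$ for a ball, and $\B_r=\B(0,r)$. The capacity of $B_i$ is
\[
c_i=\min\Big\{\int_{\R^3}|\nabla w|^2:\ w\in\dot H^1(\R^3),\ w=1\text{ on }B_i\Big\}.
\]

\begin{assumption}\label{A}
We fix an open set $\Omega\subset\B_R$, a function $0\le n\in L^\infty(\R^3)$ vanishing outside $\Omega$, and positive constants $\om$, $C_0$ and $\theta\le1/2$.
\begin{enumerate}
\item The centres lie in $\overline\Omega$, and $|z_i-z_j|\ge2\theta d$ for $i\ne j$.
\item Each $B_i\subset\B_1$ is a Lipschitz domain with $|B_i|\ge C_0^{-1}$, and $0<\overline\rho_i\le C_0$. Every $v\in H^1(B_i)$ of mean zero has an extension $\tilde v\in H^1(\R^3)$ with $\|\nabla\tilde v\|_{L^2(\R^3)}\le C_0\|\nabla v\|_{L^2(B_i)}$.
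\item The bubbles have the same Minnaert frequency \cite{AFGLZ}, that is, $c_i\overline k_i/|B_i|=\om^2$ for all $i$.
\end{enumerate}
\end{assumption}

The extension property holds for any finite family of Lipschitz shapes, and for any uniformly $C^2$ family. The assumption implies that $M\le C/\delta$, and that $c_i$ and $\overline k_i$ are bounded above and away from zero.

The effective model is
\begin{equation}\label{eff}
\partial_t^2P-\Delta P+n(P-W)=4\pi\lambda(t)\dirac_{x_0},\qquad \om^{-2}\partial_t^2W+W=P\ \text{ in }\Omega,\qquad P=W=0\ \text{ for }t<0 .
\end{equation}
Substituting $W=\om\int_0^t\sin(\om(t-\tau))P(\tau)\,d\tau$ gives a wave equation with memory. This is the model of \cite{MS}, where $\hbar=\om^{-2}$ and $n=\hbar^{-1}b[K+1]\mathbf 1_\Omega$. There $\hbar$ is expressed by a surface integral, which for balls agrees with the capacity formula up to the normalization of the fundamental solution. For general shapes we use the capacity.

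The error $e:=u-P$ is the difference of the two scattered fields. We measure the distance between the cloud and $n$ by
\[
\eps:=\delta^{2/3}+\|\mu_\delta-n\|_{H^{-2}(\R^3)},\qquad \mu_\delta:=\delta\sum_{i=1}^Mc_i\dirac_{z_i},
\]
and we set $\LL(\eps):=\log(1/\eps)/\log\log(1/\eps)$.

\begin{theorem}\label{main}
Let Assumption \ref{A} hold. Let $\mathcal K\subset\R^3\setminus\overline\Omega$ be compact and let $\cO$ be a ball. The following estimates hold for all sufficiently small $\eps$, all $x,x_0\in\mathcal K$, and all causal signals with $\|\lambda\|_{W^{8,1}(\R)}\le1$. The constants do not depend on $\delta$ or on the configuration of the bubbles.
\begin{enumerate}
\item[(a)] For every $t\ge0$,
\[
|e(x,t)|+\|e(\cdot,t)\|_{L^2(\cO)}\le C\eps(1+t)^5 .
\]
\item[(b)] There is a function $\varpi$, with $\varpi(\eps)\to0$ as $\eps\to0$, such that
\[
\sup_{t\ge0}\big(|e(x,t)|+\|e(\cdot,t)\|_{L^2(\cO)}\big)\le\varpi(\eps).
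\]
\item[(c)] Suppose that $|x_0|\ge r_0>R$ and $|x|\ge r_1>R$, and put $\gamma:=\log(r_0r_1/R^2)$. For every $\gamma'<\gamma$,
\[
\sup_{t\ge0}|e(x,t)|\le C_{\gamma'}\exp\Big(-\frac{\gamma'}2\,\LL(\eps)\Big).
\]
\end{enumerate}
\end{theorem}

There is no restriction on the size of $n$, and the ball $\cO$ may contain the cloud. By causality, (a) applies on bounded time intervals to the $C^9$ signals of \cite{MS}.

For the distributions of \cite{MS} we have $\eps\le C\delta^{1/3}$; see the first observation below. One might hope that the error is then $O(\delta^{1/3})$ for all times. This is false, and both (a) and (c) are sharp already for a periodic cloud.

\begin{theorem}\label{sharp}
Let $\Omega=\B_R$. Fix one shape, of capacity $n_0$, and one gas. Place a bubble at the centre of each cube of the grid $d\mathbb Z^3$ that is contained in $\overline\Omega$, and let $n=n_0\mathbf 1_\Omega$. Let $\lambda\in C_c^\infty(0,\infty)$ be real and not identically zero.
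\begin{enumerate}
\item[(a)] For any $x,x_0\notin\overline\Omega$ there are $t_*,c>0$ such that $\sup_{t\le t_*}|e(x,t)|\ge c\,\delta^{1/3}$ for all small $\delta$.
\item[(b)] For any $r_0,r_1>R$, with $\gamma=\log(r_0r_1/R^2)$,
\[
\sup_{|x_0|=r_0,\ |x|=r_1}\ \sup_{t\ge0}|e(x,t)|=\exp\Big(-\Big(\frac\gamma6+o(1)\Big)\LL(\delta)\Big)\qquad\text{as }\delta\to0 .
\]
In particular, this error is not $O(\delta^a)$ for any $a>0$.
\end{enumerate}
\end{theorem}

The proofs do not pass through a point-scatterer system. They have three steps.
\begin{enumerate}
\item \emph{Comparison of the resolvents.} We compare the localized resolvents of \eqref{true} and \eqref{eff} by an inequality whose constant does not depend on the distance to the spectrum. The test functions are cut-off capacitary potentials, as in Cioranescu and Murat \cite{CM}.
\item \emph{Convergence of the spectral measures in total variation.} By a weak-$L^1$ estimate from \cite{AENSS}, the effective resolvent is large only on a small set of frequencies. A related principle is used in \cite{LSW}. Outside this set the two spectral densities are close. The remaining mass of the true spectral measure is then controlled as in Scheff\'e's lemma.
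\item \emph{The mass of the exceptional frequencies.} We bound it by truncating a multipole expansion. This is the device of Isakov and Bushuyev for recovering a near field from a far field \cite{Is,Bu}; see also \cite{RS}. The lower bound uses the whispering-gallery modes of a ball of large refractive index, as in \cite{CLP}.
\end{enumerate}

We add two observations on the scope of the results.
\begin{enumerate}
\item \emph{The size of $\eps$.} If $\delta\to0$ and $\mu_\delta\rightharpoonup n$ weakly as measures, then $\eps\to0$, because $H^2(\B_R)$ embeds compactly in $C(\overline\B_R)$. So weak convergence suffices in Theorem \ref{main}.

Now suppose that each cube $Q\subset\overline\Omega$ of the grid contains a bounded number $N_Q$ of bubbles of capacity $n_0$. Put $n_\delta=n_0\sum_QN_Q\mathbf 1_Q$. For $z\in Q$, the scaled Sobolev and Poincar\'e inequalities give
\[
\Big|\phi(z)-\frac1{|Q|}\int_Q\phi\Big|\le Cd^{-1/2}\|\nabla\phi\|_{L^2(Q)}+Cd^{1/2}\|\nabla^2\phi\|_{L^2(Q)} .
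\]
The first term can be omitted if $z$ is the centre of $Q$, since the left side then vanishes on affine functions. Multiplying by $\delta=d^3$ and summing, we get
\begin{equation}\label{cells}
\|\mu_\delta-n_\delta\|_{H^{-2}}\le Cd,\qquad\text{and}\qquad\|\mu_\delta-n_\delta\|_{H^{-2}}\le Cd^2\ \text{ for one centred bubble per cube}.
\end{equation}
In the setting of \cite{MS}, $n_\delta$ differs from $n=n_0[K+1]\mathbf 1_\Omega$ only on the cubes that meet $\partial\Omega$ or a jump of $[K]$. These have total volume $O(d)$. Since $L^1\subset H^{-2}$, we obtain $\eps\le C\delta^{1/3}$. If a centred lattice fills $\Omega$ exactly, then $\eps\le C\delta^{2/3}$, and (a) gives the better rate $\delta^{2/3}$.

\item \emph{The origin of the slow rate.} Just below $\om$, the effective medium has an arbitrarily large refractive index. A ball therefore carries modes of every large degree $\ell$ near this one frequency. Such a mode has width about $\ell^{-2\ell}$, while its contribution at the receiver is about $e^{-\gamma\ell}$. If the width is below $d$, the mode lives long enough for a perturbation of size $d$ to change its phase. This first happens at $\ell\approx\LL(d)/2$. The optimality in Theorem \ref{sharp} concerns the worst cloud and the worst pair of points; other shapes of $\Omega$ may allow better rates.
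\end{enumerate}

Section \ref{s:eff} treats the effective model. Theorem \ref{main} is proved in Sections \ref{s:finite} and \ref{s:all}, and Theorem \ref{sharp} in Section \ref{s:sharp}.

\section{Well-posedness and Spectral Estimates for the Effective Model}\label{s:eff}

We enlarge $\cO$ to a ball centred at the origin that contains $\B_{R+4}$ and the unit neighbourhood of $\mathcal K$. We write $\|\cdot\|_X$ for the norm of $L^2(X)$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\cO)$, or the operator norm on that space. Functions in $L^2(\cO)$ are extended by zero. We take $\delta$ so small that $k,\rho\le1$.

\subsection{The Two Operators}

Let $A_\delta\ge0$ be the self-adjoint operator in $L^2(k^{-1}dx)$ defined by the form $\int\rho^{-1}|\nabla u|^2$ on $H^1(\R^3)$. In $\mathcal H=L^2(\R^3)\oplus L^2(\om^{-2}n\,dx)$, let
\[
A(P,W)=\big(-\Delta P+n(P-W),\ \om^2(W-P)\big),\qquad P\in H^2(\R^3).
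\]
This is the self-adjoint operator of the non-negative form $\int|\nabla P|^2+n|P-W|^2$.

Let $\chi_0$ be a cut-off equal to $1$ near $x_0$ and vanishing near $\overline\Omega$. Then $u-\chi_0u^{\rm in}$ and $(P-\chi_0u^{\rm in},W)$ solve the wave equations for $A_\delta$ and $A$, with the $L^2$ source $[\Delta,\chi_0]u^{\rm in}$. The spectral theorem thus gives unique global solutions of \eqref{true} and \eqref{eff}.

For $\zeta\notin[0,\infty)$, put $\cR_\delta(\zeta)f=(A_\delta-\zeta)^{-1}(kf)$. Let $\cR(\zeta)f$ be the first component of $(A-\zeta)^{-1}(f,0)$. Eliminating $W$ gives
\[
\cR(\zeta)=(-\Delta+m(\zeta)n-\zeta)^{-1},\qquad m(\zeta):=\frac{\zeta}{\zeta-\om^2}.
\]
Both resolvents are symmetric for the bilinear pairing $\int fg$. Their norms on $L^2(\R^3)$ are at most $1/\dist(\zeta,[0,\infty))$. We denote their compressions to $L^2(\cO)$ by $T_\delta(\zeta)$ and $T(\zeta)$.

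For real $f,g\in L^2(\cO)$, the spectral theorem gives real measures on $[0,\infty)$ such that
\[
\int gT_\delta(\zeta)f=\int\frac{d\nu^\delta_{fg}(E)}{E-\zeta},\qquad \int gT(\zeta)f=\int\frac{d\nu_{fg}(E)}{E-\zeta}.
\]
The measure $\nu_{ff}$ is positive and has mass at most $\|f\|^2$. Also $|\nu_{fg}|(X)^2\le\nu_{ff}(X)\nu_{gg}(X)$ for Borel sets $X$. The same holds for $\nu^\delta$.

\subsection{Boundary Values of the Resolvent}

Put $J=[\om^2/2,2\om^2]$. For $E=\omega^2>0$ with $E\neq\om^2$, the potential $m(E)n$ is real, bounded and compactly supported. Let $\Psi_\vartheta$ be the solution of $(-\Delta+m(E)n-E)\Psi=0$ that differs from $e^{i\omega\vartheta\cdot y}$, $\vartheta\in\mathbb S^2$, by an outgoing wave. We use the standard scattering theory of such potentials; see \cite{Ag,CK}.

\begin{lemma}\label{l:bv}
\begin{enumerate}
\item[(i)] $T$ extends norm-continuously to $\{\im\zeta\ge0\}\setminus\{\om^2\}$, and it is bounded on $\R\setminus J$.
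\item[(ii)] $|\{E\in J:\|T(E)\|\ge\Lambda\}|\le C/\Lambda$ for every $\Lambda>0$.
\item[(iii)] On $J$, the measure $\nu_{gg}$ is absolutely continuous, with density
\begin{equation}\label{density}
\nu_{gg}'(E)=\frac{\omega}{16\pi^3}\int_{\mathbb S^2}\Big|\int g\Psi_\vartheta\Big|^2d\vartheta .
\end{equation}
Moreover, $\mathsf b(E):=\int_{\mathbb S^2}\|\Psi_\vartheta\|^2d\vartheta$ is integrable on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The compressed free resolvent $T_0(\zeta)$ is compact and is continuous on the closed upper half-plane. It tends to zero as $|\zeta|\to\infty$ \cite{Ag}. We have $T=(1+mT_0n)^{-1}T_0$ wherever the inverse exists.

A null vector of $1+mT_0n$ gives a decaying or outgoing solution of $(-\Delta+mn-\zeta)v=0$. For non-real $\zeta$ this solution vanishes because $A$ is self-adjoint. For $\zeta\le0$ it vanishes because $m\ge0$. For $\zeta>0$ it vanishes by Rellich's lemma and unique continuation. The Fredholm alternative, and a Neumann series at infinity, give (i).

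(ii) We use the following result \cite[Section 1.3]{AENSS}, whose proof there follows Naboko. If $A$ is self-adjoint and $H_1,H_2$ are Hilbert--Schmidt operators, then
\[
\big|\{E\in\R:\|H_1(A-E-i0)^{-1}H_2\|_{\rm HS}>\Lambda\}\big|\le C\|H_1\|_{\rm HS}\|H_2\|_{\rm HS}/\Lambda .
\]
Let $\pi_\cO$ be the projection of $\mathcal H$ onto $L^2(\cO)\oplus0$. The operator $H=\pi_\cO(A+1)^{-1}$ maps $\mathcal H$ boundedly into $H^2(\cO)\subset L^\infty(\cO)$, so it is Hilbert--Schmidt. Now (ii) follows from
\[
T(\zeta)=H\pi_\cO+(\zeta+1)HH^*+(\zeta+1)^2H(A-\zeta)^{-1}H^* .
\]

(iii) Away from $\om^2$, part (i) shows that $\nu_{gg}$ has density $\pi^{-1}\im\int gT(E)g$. By reciprocity, the far-field pattern of $\cR(E+i0)g$ in the direction $-\vartheta$ is $(4\pi)^{-1}\int g\Psi_\vartheta$. The flux identity then gives \eqref{density}.

There is no atom at $\om^2$. Indeed, if $A(P,W)=\om^2(P,W)$, then $nP=0$ and $-\Delta P-\om^2P=nW$. Since $P\in H^2$, we have $\Delta P=0$ almost everywhere on $\{P=0\}$. Hence $nW=0$, and then $P=0$.

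Finally, sum \eqref{density} over a real orthonormal basis of $L^2(\cO)$. This gives $\int_J\mathsf b\le C\|\pi_\cO\mathbf 1_J(A)\|_{\rm HS}^2\le C\|H\|_{\rm HS}^2$.
\end{proof}

\subsection{The Spectral Mass of Small Sets}

The power series of the spherical Hankel function $h_\ell=h^{(1)}_\ell$ gives
\begin{equation}\label{hankel}
h_\ell(X)=-i(2\ell-1)!!\,X^{-\ell-1}\big(1+O(1/\ell)\big)\qquad(\ell\to\infty),
\end{equation}
uniformly on compact subsets of $\mathbb C\setminus\{0\}$. Also, $h_\ell$ has no positive zeros.

\begin{lemma}\label{l:multi}
Let $R<R'<r$, and let $g$ be real, with $\|g\|=1$ and $g=0$ in $\B_r$. For every Borel set $X\subset J$ and every integer $L\ge1$,
\[
\nu_{gg}(X)\le(CL)^{2L}|X|+C(R'/r)^{2L}.
\]
\end{lemma}

\begin{proof}
Fix $E\in J\setminus\{\om^2\}$ and a unit vector $\varphi\in L^2(\mathbb S^2)$. Put $\Psi=\int\varphi(\vartheta)\Psi_\vartheta\,d\vartheta$, so that $\|\Psi\|^2\le\mathsf b(E)$. The incident part of $\Psi$ is uniformly bounded. Outside $\B_R$, its scattered part is
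\[
\Psi^s(y)=\sum_{\ell,j}a_{\ell j}h_\ell(\omega|y|)Y_{\ell j}(\hat y),
\]
where the $Y_{\ell j}$ are real orthonormal spherical harmonics. Unitarity of the scattering matrix gives $\sum|a_{\ell j}|^2\le16\pi^2$.

By \eqref{hankel}, the part of the sum with $\ell\le L$ has norm at most $(CL)^L$ in $L^2(\cO\setminus\B_r)$. For $\ell>L$ and $R<\varrho'<R'<r\le\varrho$, with $\varrho$ at most the radius of $\cO$, we have
\[
|h_\ell(\omega\varrho)|\le C(R'/r)^L|h_\ell(\omega\varrho')| .
\]
Integrating in $\varrho$ and $\varrho'$, we see that the part with $\ell>L$ has norm at most $C(R'/r)^L\|\Psi^s\|$ in $L^2(\cO\setminus\B_r)$. Taking the supremum over $\varphi$ in $|\int g\Psi|$ and using \eqref{density}, we obtain
\[
\nu_{gg}'(E)\le(CL)^{2L}+C(R'/r)^{2L}\mathsf b(E).
\]
It remains to integrate over $X$.
\end{proof}

The comparison of the resolvents will deteriorate at the pole of $m$, so we need a better bound there. Some care is required because the cloud may enclose a cavity that resonates at $\om$.

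\begin{lemma}\label{l:window}
Let $g$ be real, with $\|g\|=1$ and $g=0$ in $\B_R$. Then $\nu_{gg}([\om^2-\kappa,\om^2+\kappa])\le C\kappa$ for $0<\kappa\le1$.
\end{lemma}

\begin{proof}
Put $\zeta=\om^2+(1+i)\kappa$ and $P=\cR(\zeta)g$. The mass in question is at most $5\kappa\im\int gP$. It is therefore enough to bound $\int gP$. Note that $\re m\ge\om^2/(2\kappa)$ and $\im m<0$.

Let $V=\{\phi\in H^1(\R^3):n\phi=0\}$. Let $\mathcal C$ be the space of all $\psi\in V$ that vanish outside $\B_R$ and satisfy
\[
\int\nabla\psi\cdot\nabla\bar\phi=\om^2\int\psi\bar\phi\qquad\text{for all }\phi\in V.
\]
This space is finite-dimensional, by the compactness of the embedding $H^1(\B_R)\subset L^2(\B_R)$. Write $P=\psi+Q$, with $\psi\in\mathcal C$ and $Q\perp\mathcal C$ in $L^2$. Then $\int gP=\int gQ$, so it suffices to bound $\|Q\|$.

Testing the equation of $P$ with $\bar P$ and taking imaginary parts gives $\kappa\|\psi\|^2\le|\int gP|\le\|Q\|$. For $\phi\in V$, the equation gives
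\begin{equation}\label{Qeq}
\int\nabla Q\cdot\nabla\bar\phi-\zeta\int Q\bar\phi=\int\big(g+(1+i)\kappa\psi\big)\bar\phi .
\end{equation}
The choice $\phi=\psi$ shows that $|\int\nabla Q\cdot\nabla\bar\psi|\le\sqrt2\|Q\|$. Now test the equation of $P$ with $\chi^2\bar Q$, where $\chi\in C_c^\infty(\cO)$ equals $1$ on $\B_{R+3}$. Taking real parts, we find
\begin{equation}\label{Qen}
\|\chi\nabla Q\|^2+\kappa^{-1}\int n|Q|^2\le C(\|Q\|^2+\|Q\|).
\end{equation}

Suppose that $\|Q\|\to\infty$ along a sequence of pairs $(\kappa,g)$. Then $\kappa\to0$, because $\|Q\|\le1/\kappa$. By \eqref{Qen}, the functions $Q/\|Q\|$ are bounded in $H^1(\B_{R+3})$. Let $\chi_1\in C_c^\infty(\B_{R+2})$ be radial and equal to $1$ on $\B_{R+1}$. Then $(1-\chi_1)Q/\|Q\|$ is the free resolvent applied to a bounded sequence in $L^2(\cO)$.

A subsequence of $Q/\|Q\|$ therefore converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to an outgoing function $q$. It satisfies $\|q\|=1$ and $q\perp\mathcal C$, and \eqref{Qen} gives $nq=0$. Since $\kappa\|\psi\|\le\kappa^{1/2}\|Q\|^{1/2}$, equation \eqref{Qeq} yields
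\[
\int\nabla q\cdot\nabla\bar\phi=\om^2\int q\bar\phi\qquad\text{for all compactly supported }\phi\in V.
\]
Thus $q$ solves the Helmholtz equation outside $\overline\B_R$. The choice $\phi=\chi_1q$ shows that its flux is zero. By Rellich's lemma, $q=0$ outside $\B_R$. Hence $q\in\mathcal C$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}: Bounded Time Intervals}\label{s:finite}

\subsection{Comparison of the Resolvents}

\begin{proposition}\label{p:res}
Let $\zeta\notin[0,\infty)$, and put $\Theta(\zeta)=(1+|\zeta|)^2(1+|m(\zeta)|)^3$. Then
\[
\|T_\delta(\zeta)-T(\zeta)\|\le C\eps\,\Theta(\zeta)\,\big(1+\|T_\delta(\zeta)\|\big)\big(1+\|T(\zeta)\|\big).
\]
The constant depends on $n$ only through an upper bound for $\|n\|_{L^\infty}$.
\end{proposition}

\begin{proof}
We may assume that $\eps\Theta$ is below a small fixed constant, since otherwise the claim follows from the triangle inequality. For $f,g\in L^2(\cO)$, let $u=\cR_\delta(\zeta)f$ and $P=\cR(\zeta)g$. By symmetry,
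\[
\int g(T_\delta-T)f=\int gu-\int fP .
\]

Put $U_i=\B(z_i,\theta d)$ and $V_i=\B(z_i,2\delta)$. The balls $U_i$ are disjoint. Fix a radial function $\xi\in C_c^\infty(\B_1)$ with $0\le\xi\le1$ and $\xi=1$ on $\B_{2/3}$. Define
\[
\xi_i=\xi\Big(\frac{\cdot-z_i}{\theta d}\Big),\qquad\beta_i=\xi\Big(\frac{\cdot-z_i}{2\delta}\Big),\qquad\Phi(y)=\frac{\xi(y/\theta d)}{4\pi|y|},\qquad-\Delta\Phi=\dirac_0-\eta .
\]
The function $\eta$ is radial and is supported in $\{\frac23\theta d\le|y|\le\theta d\}$. We have
\begin{equation}\label{kernels}
|\eta|\le Cd^{-3},\qquad\|\Phi\|_{L^1}\le Cd^2,\qquad\|\Phi\|_{L^2}\le Cd^{1/2}.
\end{equation}

\emph{Step 1: the pressure in a bubble.} Let $w_i$ be the capacitary potential of $D_i$. Its energy is $\delta c_i$, and $0\le w_i\le\delta/|y-z_i|$. For $|y-z_i|\ge2\delta$,
\[
w_i(y)=\frac{\delta c_i}{4\pi|y-z_i|}+O\Big(\frac{\delta^2}{|y-z_i|^2}\Big),
\]
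and this expansion may be differentiated. Consequently
\[
[\Delta,\xi_i]w_i=\delta c_i\,\eta(\cdot-z_i)+O(d^2)\mathbf 1_{U_i},\qquad\|\xi_iw_i\|_{U_i}\le C\delta^{1/2}d^2 .
\]
An integration by parts gives
\[
\int\nabla(\xi_iw_i)\cdot\nabla u=\int\nabla w_i\cdot\nabla(\xi_iu)-\int u\,[\Delta,\xi_i]w_i .
\]
Let $u_i$ be the mean of $u$ on $D_i$. By the minimality of $w_i$, the integral $\int\nabla w_i\cdot\nabla\phi$ depends only on $\phi|_{D_i}$. We may thus replace $\xi_iu$ by $u_iw_i$ plus the extension of $(u-u_i)|_{D_i}$ given by Assumption \ref{A}. This yields
\[
\int\nabla w_i\cdot\nabla(\xi_iu)=\delta c_iu_i+O\big(\delta^{1/2}\|\nabla u\|_{D_i}\big).
\]
Now test the equation of $u$ with $\xi_iw_i$. This function equals $1$ on $D_i$, so the large coefficient $\rho^{-1}$ does not appear. Since $\int_{D_i}k^{-1}u=\om^{-2}\delta c_iu_i$, we obtain
\[
\delta c_i\big[(1-\zeta/\om^2)u_i-(\eta*u)(z_i)\big]=O(\delta^{1/2}\mathsf r_i),\qquad
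\mathsf r_i:=\|\nabla u\|_{D_i}+d^2\big((1+|\zeta|)\|u\|_{U_i}+\|f\|_{U_i}\big).
\]
As $(1-\zeta/\om^2)^{-1}=1-m$, this reads
\begin{equation}\label{ui}
u_i=(1-m)\big[(\eta*u)(z_i)+O(\delta^{-1/2}\mathsf r_i)\big].
\end{equation}

\emph{Step 2: the local energy.} Put
\[
\mathcal E^2=\int_{\B_{R+3}}\rho^{-1}|\nabla u|^2,\qquad\mathcal N=\mathcal E+(1+|\zeta|)\|u\|+\|f\|,\qquad\mathcal M=(1+|\zeta|+|m|)\|P\|+\|g\| .
\]
We have $\|\nabla u\|_D\le C\delta\mathcal E$. Since $d^2(1+|\zeta|)\le1$, it follows that
\begin{equation}\label{ri}
\sum_i\mathsf r_i^2\le Cd^4\mathcal N^2,\qquad\sum_i\mathsf r_i^2\le C\big(\delta^2\mathcal E^2+\|u\|^2+\|f\|^2\big).
\end{equation}
The extension property and Sobolev's inequality give $\|u-u_i\|_{D_i}\le C\delta\|\nabla u\|_{D_i}$. Test the equation with $\chi^2\bar u$, where $\chi\in C_c^\infty(\cO)$ equals $1$ on $\B_{R+3}$. This gives
\[
\mathcal E^2\le C(1+|\zeta|)\|u\|^2+C\|f\|^2+C|\zeta|\Big(\sum_i\delta|u_i|^2+\delta^2\mathcal E^2\Big).
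\]
We have $\delta^{1/2}|(\eta*u)(z_i)|\le C\|u\|_{U_i}$ and $|\zeta||1-m|^2=\om^2|m||1-m|$. So \eqref{ui} and \eqref{ri} imply
\[
|\zeta|\sum_i\delta|u_i|^2\le C(1+|m|)^2\big(\|u\|^2+\|f\|^2+\delta^2\mathcal E^2\big).
\]
The terms containing $\delta^2\mathcal E^2$ can be absorbed, because $\eps\Theta$ is small. Hence
\begin{equation}\label{NM}
\mathcal N\le C(1+|\zeta|)(1+|m|)(\|u\|+\|f\|).
\end{equation}
Interior elliptic regularity also gives $\|P\|_{H^2(\B_{R+1})}\le C\mathcal M$.

\emph{Step 3: an $H^2$ approximation of $u$.} Let $u_i^*$ be the mean of $u$ on $V_i$. Set $\beta=\sum_i\beta_i$ and
\[
u^\flat=u-\sum_i\beta_i(u-u_i^*),\qquad\tilde u=\eta*u^\flat .
\]
Since $\beta=1$ near $\overline D$, we have $u^\flat\in H^2(\R^3)$ and
\begin{equation}\label{flat}
-\Delta u^\flat=(1-\beta)(\zeta u+f)+\sum_iF_i,\qquad F_i:=2\nabla\beta_i\cdot\nabla u+(u-u_i^*)\Delta\beta_i .
\end{equation}
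Poincar\'e's inequality on $V_i$ gives
\[
\|u-u^\flat\|\le C\delta\mathcal N,\qquad\|F_i\|_{L^1}\le C\delta^{1/2}\|\nabla u\|_{V_i}.
\]
By \eqref{kernels} and Young's inequality,
\[
\|\Phi*F_i\|_{L^2}\le Cd^2\|\nabla u\|_{V_i},\qquad\|\eta*F_i\|_{L^2}\le C\|\nabla u\|_{V_i}.
\]
These convolutions are supported in the balls $\B(z_i,2\theta d)$, which have bounded overlap. Moreover, $u^\flat-\tilde u=-\Phi*\Delta u^\flat$ and $\Delta\tilde u=\eta*\Delta u^\flat$. Using \eqref{flat} on $\B_{R+3}$ and interior regularity, we conclude that
\begin{equation}\label{tilde}
\|u^\flat-\tilde u\|_{\B_{R+1}}\le Cd^2\mathcal N,\qquad\|\tilde u\|_{H^2(\B_{R+1})}\le C\mathcal N .
\end{equation}

The support of $\eta(\cdot-z_i)$ meets none of the balls $V_j$, so $(\eta*u)(z_i)=\tilde u(z_i)$. Also $\int F_i=\int\nabla\beta_i\cdot\nabla u$. Testing the equation of $u$ with $\beta_i$ therefore gives
\[
\int F_i=\zeta\om^{-2}\delta c_iu_i+O\big(\delta^{3/2}(|\zeta|\|u\|_{V_i}+\|f\|_{V_i})\big).
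\]
By \eqref{ui} and the identity $\zeta\om^{-2}(1-m)=-m$,
\begin{equation}\label{charge}
\int F_i=-m\,\delta c_i\,\tilde u(z_i)+O\big((1+|m|)\delta^{1/2}\mathsf r_i\big).
\end{equation}

\emph{Step 4: Green's identity.} Multiply $g=-\Delta P+mnP-\zeta P$ by $u^\flat$, integrate, and use \eqref{flat}:
\[
\int gu-\int fP=\int(g+\zeta P)(u-u^\flat)-\int\beta P(\zeta u+f)+\sum_i\int PF_i+m\int nPu^\flat .
\]
We have $\|\beta\|\le C\delta$ and $\|P\|_{L^\infty(\B_{R+1})}\le C\mathcal M$. So the first two terms are $O(\delta\mathcal M\mathcal N)$.

By Morrey's inequality, $|P-P(z_i)|\le C\delta^{1/2}\|\nabla P\|_{L^6(V_i)}$ on $V_i$. H\"older's inequality for sums, with exponents $6,2,3$, then gives
\[
\sum_i\int|P-P(z_i)||F_i|\le C\delta\sum_i\|\nabla P\|_{L^6(V_i)}\|\nabla u\|_{V_i}\le C\delta M^{1/3}\mathcal M\mathcal N\le Cd^2\mathcal M\mathcal N .
\]
We insert \eqref{charge}, and use \eqref{ri}, \eqref{tilde} and $M\delta\le C$. The result is
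\[
\int gu-\int fP=-m\,\langle\mu_\delta-n,P\tilde u\rangle+O\big((1+|m|)d^2\mathcal M\mathcal N\big).
\]
The space $H^2(\B_{R+1})$ is an algebra, and $\mu_\delta-n$ is supported in $\overline\B_R$. Hence the right side is at most $C(1+|m|)\eps\mathcal M\mathcal N$ in modulus. Together with \eqref{NM}, this proves the proposition.
\end{proof}

\subsection{End of the Proof of Part (a)}

Let $\zeta=-s^2$ with $\sigma=\re s>0$, and let $\cG_\delta$ and $\cG$ be the kernels of $\cR_\delta$ and $\cR$. The Laplace transform of the error is
\begin{equation}\label{laplace}
\hat e(x,s)=4\pi\hat\lambda(s)\,(\cG_\delta-\cG)(x,x_0;-s^2).
\end{equation}

For $x\in\mathcal K$, let $\chi_x$ be a cut-off of fixed small radius that equals $1$ near $x$ and vanishes near $\overline\Omega$. Put
\[
f_x=[\Delta,\chi_x]\frac{e^{-s|\cdot-x|}}{4\pi|\cdot-x|},\qquad\text{so that}\qquad\|f_x\|\le C(1+|s|).
\]
Then $(\cG_\delta-\cG)(\cdot,x_0)=(\cR_\delta-\cR)f_{x_0}$. This function solves the free Helmholtz equation near the support of $\chi_x$. Its value at $x$ is therefore its pairing with $f_x$. Proposition \ref{p:res} gives
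\begin{equation}\label{green}
|(\cG_\delta-\cG)(x,x_0;\zeta)|+\|(\cG_\delta-\cG)(\cdot,x_0;\zeta)\|\le C\eps(1+|\zeta|)^3(1+|m|)^3\Big(1+\frac1{\dist(\zeta,[0,\infty))}\Big)^2 .
\end{equation}

Now let $\sigma\le1$. We have $\dist(-s^2,[0,\infty))\ge\sigma|s|$. If $|s|\le\om/2$, then $|m|\le C$ and $\sigma|s|\ge\sigma^2$. If $|s|>\om/2$, then $|m|\le C/\sigma$ and $\sigma|s|\ge c\sigma$. In both cases the right side of \eqref{green} is at most $C\eps(1+|s|)^6\sigma^{-5}$.

Since $|\hat\lambda(s)|\le C(1+|s|)^{-8}$, we can invert \eqref{laplace} on the line $\re s=1/(1+t)$. This gives (a). \qed

\section{Proof of Theorem \ref{main}: All Times}\label{s:all}

\subsection{Convergence of the Spectral Measures in Total Variation}

Fix $0<a<1/6$. Put $\Lambda=\eps^{-1+4a}$ and $p(E)=(E(1+E))^{-1/2}$, and define
\[
I=\{E:|E-\om^2|\le\eps^a\},\qquad\mathcal B=\{E\in J\setminus I:\|T(E)\|\ge\Lambda\}.
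\]
By Lemma \ref{l:bv}(ii), $|\mathcal B|\le C\eps^{1-4a}$.

\begin{proposition}\label{p:tv}
For small $\eps$ and all real $f,g$ with $\|f\|=\|g\|=1$,
\[
\int p\,d|\nu^\delta_{fg}-\nu_{fg}|\le C\big(\eps^a+\nu_{ff}(I\cup\mathcal B)\big)^{1/2}\big(\eps^a+\nu_{gg}(I\cup\mathcal B)\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
The set $\mathcal S=(-1,\eps^{-a})\setminus(I\cup\mathcal B)$ is open. On $\mathcal S$ we have $\|T\|\le\Lambda$, by Lemma \ref{l:bv}(i), and $\Theta\le C\eps^{-3a}$.

Let $\zeta=E+i\sigma$, where $E$ ranges over a compact subset of $\mathcal S$ and $\sigma>0$ is small enough. By continuity, $\eps\Theta(\zeta)(1+\|T(\zeta)\|)\le C\eps^a$. Proposition \ref{p:res} then gives $1+\|T_\delta(\zeta)\|\le2(1+\|T(\zeta)\|)$. Using it once more, we get
\[
\|T_\delta(\zeta)-T(\zeta)\|\le C\eps^{1-3a}(1+\|T(\zeta)\|)^2 .
\]
Letting $\sigma\to0$ in the Stieltjes inversion formula, we obtain the inequality of measures
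\[
d|\nu^\delta_{fg}-\nu_{fg}|\le C\eps^{1-3a}(1+\|T(E)\|)^2dE\qquad\text{on }\mathcal S .
\]
By Lemma \ref{l:bv}(ii), $\int_{\mathcal S\cap J}\|T\|^2\le C\Lambda$. Outside $J$, the norm of $T$ is bounded. Therefore
\begin{equation}\label{good}
\int_{\mathcal S}p\,d|\nu^\delta_{fg}-\nu_{fg}|\le C\eps^{1-3a}\big(\Lambda+\log(1/\eps)\big)\le C\eps^a .
\end{equation}

It remains to treat $\mathcal S^c=I\cup\mathcal B\cup[\eps^{-a},\infty)$. Proposition \ref{p:res} at $\zeta=-1$ shows that
\[
\int\frac{d\nu^\delta_{ff}}{1+E}=\int\frac{d\nu_{ff}}{1+E}+O(\eps).
\]
Subtract the integrals over $\mathcal S$, which are compared by \eqref{good} with $g=f$. This gives
\[
\int_{\mathcal S^c}\frac{d\nu^\delta_{ff}}{1+E}\le\int_{\mathcal S^c}\frac{d\nu_{ff}}{1+E}+C\eps^a\le\nu_{ff}(I\cup\mathcal B)+C\eps^a .
\]
The same bound holds for $g$. On $\mathcal S^c$ we have $p\le C(1+E)^{-1}$. The Cauchy--Schwarz inequality, applied separately to $\nu^\delta_{fg}$ and $\nu_{fg}$, finishes the proof.
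\end{proof}

\subsection{End of the Proof of Parts (b) and (c)}

Fix $0<\tau<\min\{1,\frac12\dist(\mathcal K,\Omega)\}$. A partition of unity splits $\lambda$ into pieces supported in intervals of length $\tau/2$. The $W^{8,1}$ norms of these pieces have a sum at most $C_\tau$. By linearity and invariance under time translations, we may therefore assume that $\lambda$ is supported in $[0,\tau/2]$.

For $t\le\tau$ the wave has not reached the cloud, so $u=P=u^{\rm in}$ and $W=0$. Let $g_0,g_1$ be the Cauchy data of $u^{\rm in}$ at time $\tau$. They are supported in $\{\tau/2\le|y-x_0|\le\tau\}$, and they are bounded in $H^4$. On such functions both $A_\delta$ and $A$ act as $-\Delta$. Put $\tilde g_j=(1-\Delta)g_j$. For real $f\in L^2(\cO)$ and $t\ge0$,
\[
\int f\,e(\cdot,\tau+t)=\int\frac{\cos(t\sqrt E)}{1+E}\,d(\nu^\delta_{f\tilde g_0}-\nu_{f\tilde g_0})+\int\frac{\sin(t\sqrt E)}{\sqrt E\,(1+E)}\,d(\nu^\delta_{f\tilde g_1}-\nu_{f\tilde g_1}).
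\]
Both multipliers are bounded by $p(E)$, uniformly in $t$. The same formula holds for $\partial_t^2e$, with $\Delta\tilde g_j$ in place of $\tilde g_j$.

In $\B(x,\tau)$ we have $\Delta e=\partial_t^2e$. Hence
\[
|e(x,t)|\le C\big(\|e(\cdot,t)\|_{\B(x,\tau)}+\|\partial_t^2e(\cdot,t)\|_{\B(x,\tau)}\big).
\]
By duality, it is enough to estimate the right side of Proposition \ref{p:tv}. For (b) we need all real unit vectors $f,g\in L^2(\cO)$. For (c) we need only those with $f$ supported in $\overline{\B(x,\tau)}$ and $g$ supported in $\overline{\B(x_0,\tau)}$.

By Lemma \ref{l:bv}(iii), $\nu_{ff}(I\cup\mathcal B)\le C\int_{I\cup\mathcal B}\mathsf b$ for every unit vector $f$. The function $\mathsf b$ is integrable and $|I\cup\mathcal B|\to0$. This proves (b).

For (c), choose $R'$ and $\tau$ with $R<R'<\min\{r_0,r_1\}-\tau$, and take
\[
L=\Big\lfloor\frac{1-6a}2\,\LL(\eps)\Big\rfloor .
\]
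For small $\eps$ we have $CL\le\log(1/\eps)$, so that $(CL)^{2L}\le\eps^{-1+6a}$. Thus $(CL)^{2L}|\mathcal B|\le C\eps^{2a}$. Lemmas \ref{l:multi} and \ref{l:window} give
\[
\eps^a+\nu_{gg}(I\cup\mathcal B)\le C\eps^a+C\Big(\frac{R'}{r_0-\tau}\Big)^{2L}\le C\Big(\frac{R'}{r_0-\tau}\Big)^{2L},
\]
where the last step uses $L=o(\log(1/\eps))$. The same bound holds for $f$, with $r_1$ in place of $r_0$. Consequently
\[
\sup_{t\ge0}|e(x,t)|\le C\Big(\frac{R'^2}{(r_0-\tau)(r_1-\tau)}\Big)^L .
\]
Taking $a$, $\tau$ and $R'-R$ small in terms of $\gamma-\gamma'$ proves (c). \qed

\section{Proof of Theorem \ref{sharp}: A Periodic Cloud in a Ball}\label{s:sharp}

Let $\Omega_\delta$ be the union of the occupied cubes, and put $S=\Omega\setminus\Omega_\delta$. The set $S$ lies within distance $\sqrt3\,d$ of $\partial\Omega$. We claim that
\begin{equation}\label{layer}
cd\le|S|\le Cd .
\end{equation}
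Only the lower bound needs a proof. Consider a vertical column of the grid whose base square $Q'$ lies in $\{R/4<|y'|<R/2\}$. Its occupied cubes lie below the height $\min_{Q'}F$, where $F(y')=(R^2-|y'|^2)^{1/2}$. So the column contains a part of $S$ of volume at least $\int_{Q'}(F-\min_{Q'}F)\ge cd^3$. There are at least $cd^{-2}$ such columns, which proves \eqref{layer}.

By \eqref{cells} and \eqref{layer}, $\eps\le Cd$. Since $\LL(Cd)=(\frac13+o(1))\LL(\delta)$, the upper bound in (b) follows from Theorem \ref{main}(c).

Let $\cR'$ and $\cG'$ be the resolvent and the Green function of the effective medium $n'=n_0\mathbf 1_{\Omega_\delta}$. By \eqref{cells}, the cloud is within $Cd^2$ of $n'$. The constant in \eqref{green} depends on the medium only through its upper bound. Hence, for $\zeta$ in a bounded set,
\begin{equation}\label{second}
|(\cG_\delta-\cG')(x,x_0;\zeta)|\le Cd^2(1+|m|)^3\dist(\zeta,[0,\infty))^{-2}.
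\end{equation}
It remains to compare $\cG'$ with $\cG$. The resolvent identity gives
\begin{equation}\label{born}
\cR'-\cR=mn_0\,\cR\mathbf 1_S\cR'=mn_0\,\cR\mathbf 1_S\cR+(mn_0)^2\,\cR\mathbf 1_S\cR'\mathbf 1_S\cR .
\end{equation}

\subsection{Bounded Time Intervals}

Choose $s>0$ with $\hat\lambda(s)\ne0$, and let $\zeta=-s^2$. Then $0<m<1$. By the maximum principle, $\cG$ and $\cG'$ are bounded below by the positive kernel of $(-\Delta+n_0+s^2)^{-1}$. The first identity in \eqref{born}, together with \eqref{layer}, gives $(\cG'-\cG)(x,x_0)\ge cd$.

By \eqref{laplace} and \eqref{second}, it follows that
\[
\Big|\int_0^\infty e^{-st}e(x,t)\,dt\Big|\ge cd\qquad\text{for small }\delta .
\]
By Theorem \ref{main}(a), the times $t>t_*$ contribute at most $Cd\int_{t_*}^\infty e^{-st}(1+t)^5dt$. This is less than $cd/2$ for a large fixed $t_*$, and (a) follows. \qed

\subsection{All Times}

Fix $a>0$, and set
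\[
\ell=\Big\lceil\frac{1+a}2\,\LL(d)\Big\rceil,\qquad\sigma=\ell^3d .
\]
Then $\ell^{2\ell}=d^{-1-a+o(1)}$, while $C^\ell=d^{-o(1)}$ for every fixed $C$.

\emph{Step 1: a long-lived mode.} For $\zeta=\omega^2$, define
\[
X(\zeta)=R\big(\zeta-m(\zeta)n_0\big)^{1/2},\qquad\mathsf y(X)=\frac{Xj_\ell'(X)}{j_\ell(X)},\qquad\mathsf y_{\rm out}(\zeta)=\frac{\omega Rh_\ell'(\omega R)}{h_\ell(\omega R)},
\]
where $j_\ell$ is the spherical Bessel function. By \eqref{hankel} and Cauchy's estimates, $\mathsf y_{\rm out}=-\ell-1+O(1/\ell)$ and $\mathsf y_{\rm out}'=O(1)$ in a fixed complex neighbourhood of $\om^2$. For real $\zeta$ in this neighbourhood, the Wronskian identity gives
\[
0<\im\mathsf y_{\rm out}=\frac1{\omega R|h_\ell(\omega R)|^2}\le C^\ell\ell^{-2\ell}\le d .
\]

As $E$ increases from $0$ to $\om^2$, the number $X(E)$ increases from $0$ to $\infty$. The Bessel equation $(X^2j_\ell')'=(\ell(\ell+1)-X^2)j_\ell$ shows that $\mathsf y(\ell)>0$. Moreover, $\mathsf y\to-\infty$ as $X$ increases to the first positive zero of $j_\ell$, and this zero is $\ell(1+o(1))$ \cite[\S10.21]{NIST}. By the intermediate value theorem, there is an $E_*<\om^2$ such that $X_*=X(E_*)$ satisfies
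\[
\ell\le X_*\le2\ell,\qquad\mathsf y(X_*)=\re\mathsf y_{\rm out}(E_*).
\]
In particular, $\om^2-E_*\asymp\ell^{-2}$.

From now on, $\zeta=E_*+i\sigma$. Then $|m|\asymp\ell^2$ and $|X(\zeta)-X_*|\le C\ell^3\sigma$. The function $\mathsf y$ solves the Riccati equation
\[
X\mathsf y'=\ell(\ell+1)-X^2-\mathsf y-\mathsf y^2 ,
\]
and $|\mathsf y(X_*)|\le2\ell$. It follows that $\mathsf y$ is holomorphic, with $|\mathsf y|+|\mathsf y'|\le C\ell$, in a disc about $X_*$ whose radius does not depend on $\ell$. We conclude that
\begin{equation}\label{mode}
|\mathsf y(X(\zeta))-\mathsf y_{\rm out}(\zeta)|\le C\ell^4\sigma,\qquad
\phi(y):=\frac{j_\ell(X(\zeta)|y|/R)}{j_\ell(X(\zeta))}=1+O(\ell d)\quad\text{for }y\in S .
\end{equation}

For $r>R$ and $y\in\Omega$, separation of variables gives
\[
\int_{\mathbb S^2}\cG(y,r\vartheta;\zeta)Y_{\ell j}(\vartheta)\,d\vartheta=\alpha_r\,\phi(y)Y_{\ell j}(\hat y),\qquad
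\alpha_r=\frac{h_\ell(\omega r)}{h_\ell(\omega R)}\cdot\frac1{R\,\big(\mathsf y(X(\zeta))-\mathsf y_{\rm out}(\zeta)\big)} .
\]
By \eqref{hankel} and \eqref{mode},
\begin{equation}\label{alpha}
|\alpha_{r_0}\alpha_{r_1}|\ge c\,e^{-\gamma\ell}\ell^{-8}\sigma^{-2}.
\end{equation}

\emph{Step 2: the effect of the empty layer.} The trace inequality on the spheres that meet $S$ gives $\|v\|_S^2\le Cd\|v\|_{H^1}^2$. Let $A'$ be the effective operator for $n'$. Its form dominates $\int|\nabla P|^2$, and $(A'+1)(A'-\zeta)^{-1}$ has norm at most $C/\sigma$. Therefore
\[
\|\mathbf 1_S\cR'\mathbf 1_S\|\le Cd/\sigma=C\ell^{-3}.
\]
For a kernel $F$, put
\[
\Sigma[F]=\sum_{j=1}^{2\ell+1}\iint_{\mathbb S^2\times\mathbb S^2}F(r_1\vartheta,r_0\vartheta')Y_{\ell j}(\vartheta)Y_{\ell j}(\vartheta')\,d\vartheta\,d\vartheta' .
\]
Then $|\Sigma[F]|\le4\pi(2\ell+1)\sup|F|$, where the supremum is over $|x|=r_1$ and $|x_0|=r_0$.

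We apply $\Sigma$ to the second identity in \eqref{born}. Since $\sum_jY_{\ell j}^2=(2\ell+1)/4\pi$, estimate \eqref{mode} gives
\[
\Sigma[\cG'-\cG]=mn_0\,\alpha_{r_0}\alpha_{r_1}\frac{2\ell+1}{4\pi}\,|S|\,\big(1+O(\ell d)+O(|m|\ell^{-3})\big).
\]
The last factor tends to $1$. With \eqref{layer} and \eqref{alpha}, we obtain
\[
\sup|\cG'-\cG|\ge c\,e^{-\gamma\ell}\ell^{-9}\sigma^{-1}=d^{-1+o(1)} .
\]
On the other hand, \eqref{second} gives $|\cG_\delta-\cG'|\le Cd^2\ell^6\sigma^{-2}=C$. Hence
\begin{equation}\label{lower}
\sup|\cG_\delta-\cG|\ge c\,e^{-\gamma\ell}\ell^{-9}\sigma^{-1}.
\end{equation}

\emph{Step 3: return to the time domain.} Let $s=-i\sqrt\zeta$, with $\im\sqrt\zeta>0$. Then $\re s\asymp\sigma$ and $|s+i\om|\asymp\ell^{-2}$. The entire function $\hat\lambda$ vanishes at $-i\om$ to some finite order $N\ge0$. So $|\hat\lambda(s)|\ge c\ell^{-2N}$.

Since $|\hat e(x,s)|\le(\re s)^{-1}\sup_t|e(x,t)|$, formulas \eqref{laplace} and \eqref{lower} give
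\[
\sup_{|x_0|=r_0,\ |x|=r_1}\ \sup_{t\ge0}|e(x,t)|\ge c\,\ell^{-9-2N}e^{-\gamma\ell}=\exp\Big(-\Big(\frac{(1+a)\gamma}6+o(1)\Big)\LL(\delta)\Big).
\]
As $a>0$ is arbitrary, this proves (b). \qed

\end{document}
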